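\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\def\K{\mathbb K}
\def\Z{\mathbb Z}

\begin{document}

\title{\bf Two linear maps in $LB$-$UB$ form, one banded on an eigenbasis of the other; the Vinet--Zhedanov conjecture and a Leonard theorem for $d$-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a field $\K$. On $\K[x]$ we consider two linear maps. The first is multiplication by $x$. The second has distinct eigenvalues and is upper bidiagonal on a Newton basis with arbitrary nodes. Vinet and Zhedanov conjectured that if the eigenpolynomials of the second map are orthogonal, then they belong to the Askey scheme or its $q=-1$ limits. We prove this conjecture, and we solve the same problem for recurrences of every length. We show that the eigenpolynomials satisfy a recurrence of bounded length in exactly two explicit cases. In the first case the eigenvalues lie on an Askey--Wilson lattice or one of its limits, and three terms suffice. In the second case the eigenvalues form an arithmetic or geometric progression, and every length occurs. The classification also holds for all sufficiently long finite sequences. As an application we extend Leonard's duality theorem to $d$-orthogonal polynomials.
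\end{abstract}

\section{Introduction}

A {\it Leonard pair} consists of two linear maps on a finite-dimensional vector space, each irreducible tridiagonal on a suitably ordered eigenbasis of the other. Terwilliger \cite{T05} showed that in some basis the first map is lower bidiagonal with subdiagonal entries $1$, and the second is upper bidiagonal. He called this the {\it $LB$-$UB$ canonical form}, and he determined which entries occur in it \cite[Theorem 16.1]{T05}. Here we take that form as our starting point. We discard one of the two tridiagonal conditions, and we weaken the other to a band condition of arbitrary width.

\medskip\noindent
The setting is as follows. Take sequences $\theta_k,\theta^*_k,\varphi_k$ $(k\ge0)$ in a field $\K$. Assume that the $\theta^*_k$ are distinct, that $\varphi_0=0$, and that $\varphi_k\ne0$ for $k\geq1$. Nothing is assumed about the $\theta_k$. Put
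\begin{equation}\label{eq:tau}
\tau_k=\prod_{i=0}^{k-1}(x-\theta_i),\qquad\qquad \tau^*_k=\prod_{i=0}^{k-1}(y-\theta^*_i),
\end{equation}
and define linear maps $A,A^*$ on $\K[x]$ by
\begin{equation}\label{eq:lbub}
A\tau_k=\theta_k\tau_k+\tau_{k+1},\qquad\qquad A^*\tau_k=\theta^*_k\tau_k+\varphi_k\tau_{k-1}.
\end{equation}
Thus $A$ is multiplication by $x$, and the pair $A,A^*$ is in $LB$-$UB$ form. The eigenvectors of $A^*$ are the polynomials
\begin{equation}\label{eq:u}
u_n=\sum_{k=0}^n\frac{\tau^*_k(\theta^*_n)\,\tau_k(x)}{\varphi_1\varphi_2\cdots\varphi_k}.
\end{equation}
Write $xu_n=\sum_m c_{nm}u_m$. We say the {\it width} is at most $d$ if $c_{nm}=0$ for $m<n-d$. If in addition $c_{n,n-d}\neq0$ for all $n\ge d$, then the $u_n$ are called {\it $d$-orthogonal} \cite{Mar}, \cite{VI}. For $d=1$ this is ordinary orthogonality with respect to a linear functional.

\medskip\noindent
We recall the earlier work. Vinet and Zhedanov \cite{VZ16} call the $u_n$ {\it hypergeometric with respect to a Newtonian basis}, and they ask when these polynomials are orthogonal. They answer the question when $\theta^*_n$ is prescribed to have one of the forms
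\begin{equation}\label{eq:classical}
a+bq^n+cq^{-n},\qquad\quad a+bn+cn^2,\qquad\quad a+(-1)^n(b+cn),
\end{equation}
and obtain members of the Askey scheme and their $q=-1$ limits. They conjecture that no other $\theta^*_n$ occur \cite[Sections 3.4, 5]{VZ16}. The case in which every $\theta_k$ is $0$ was settled by Zhedanov \cite{Zh}. The case of distinct $\theta_k$ is close to Leonard's theorem \cite{Leo}, \cite{BI}, \cite{T01}. Verde-Star \cite{VS} constructs orthogonal sequences (\ref{eq:u}) from linearly recurrent data. For $d\ge2$, many $d$-orthogonal sequences have been found by prescribing a hypergeometric form or an operator in advance; see \cite{BD}, \cite{BLO}, \cite{Hor}. We know of no earlier result that determines the possible $\theta^*_n$ when $d\ge2$.

\medskip\noindent
We now summarize our results. Put $\vartheta_k=\varphi_k-\theta^*_{k-1}\theta_k$. In Theorem \ref{thm:main} we show that the width is at most $d$, where $d\geq 1$, if and only if one of the following holds.
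\begin{enumerate}
\item For some $\beta$ the expression $\theta^*_{k-1}-\beta\theta^*_k+\theta^*_{k+1}$ is constant, and both $\theta_k$ and $\vartheta_k$ satisfy the linear recurrence with characteristic polynomial $(t-1)(t^2-\beta t+1)$.
\item For some $q\ne0$ the expression $\theta^*_k-q\theta^*_{k-1}$ is constant, and both $\theta_k$ and $\vartheta_k$ satisfy the linear recurrence with characteristic polynomial $(t-q)(t-1)(t-q^{-1})\cdots(t-q^{-d})$.
\end{enumerate}
In each case $\theta^*_{-1}$ is defined by continuing the sequence backwards. In case (i) the width is at most $1$. In Theorem \ref{thm:finite} we prove the same classification for finite sequences $u_0,\ldots,u_N$, once $N$ exceeds a bound that depends only on $d$. Our proof gives no value for this bound.

\medskip\noindent
We give three applications. The first is the conjecture of Vinet and Zhedanov (Corollary \ref{cor:vz}). The second is the complete list of $d$-orthogonal sequences (\ref{eq:u}) for each $d\ge2$ (Theorem \ref{thm:dops}). In particular, none of them has a genuinely quadratic or $q$-quadratic spectrum. The third is a version of Leonard's theorem (Theorem \ref{thm:leonard}). It implies that for $d\geq2$, a $d$-orthogonal sequence whose dual has bounded width is self-dual up to affine changes of variable.

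\medskip\noindent
We comment on the method. As in \cite{T05}, we compare the $LB$-$UB$ form with the form in which $A^*$ is diagonal. The first form shows that the transpose of $A$ does not raise the degree of polynomials in $y$. The second shows that this transpose is a difference operator on the points $\theta^*_n$. Together these facts put the pairs $(\theta^*_n,\theta^*_m)$ with $c_{nm}\ne0$ on a plane curve. For second order difference operators this idea appears in \cite{VZ08}, and the curve is a conic. For larger $d$ the curve has higher degree, and the main difficulty is to control it. We do this by letting field automorphisms act on a directed graph attached to the curve.

\section{Arrays and their polynomials}

We treat finite and infinite sequences together. Below, $d$ is a positive integer and $N$ is a positive integer or $\infty$.

\begin{definition}\rm
An {\it array} over $\K$ is a triple of sequences $p=(\theta_k,\theta^*_k,\varphi_k;\,k\ge0)$ in $\K$ with $\varphi_0=0$. It is {\it $N$-regular} if the $\theta^*_k$ $(0\le k\le N)$ are distinct and $\varphi_k\ne0$ for $1\le k\le N$. It is {\it regular} if it is $\infty$-regular. Two arrays {\it agree to order $N$} if they have the same $\theta^*_k,\varphi_k$ for $k\le N$ and the same $\theta_k$ for $k<N$.
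\end{definition}

\noindent
For any array we use the notation (\ref{eq:tau}), (\ref{eq:lbub}). Suppose $p$ is $N$-regular. Then (\ref{eq:u}) defines a polynomial $u_n$ of degree $n$ for $n\le N$. These polynomials are the same for arrays that agree to order $N$. The identity $\tau^*_{k+1}=(y-\theta^*_k)\tau^*_k$ gives $A^*u_n=\theta^*_nu_n$. For $n<N$ define scalars $c_{nm}$ by
\begin{equation}\label{eq:c}
xu_n=\sum_{m=0}^{n+1}c_{nm}u_m .
\end{equation}
Comparing degrees, $c_{n,n+1}\ne0$.

\begin{definition}\rm
An $N$-regular array has {\it width at most $d$ below $N$} if $c_{nm}=0$ whenever $n<N$ and $m<n-d$. For $N=\infty$ we omit the words ``below $N$''.
\end{definition}

\begin{definition}\rm
For an array $p$, define a linear map $X$ on $\K[y]$ by
\[
X\tau^*_k=\theta_k\tau^*_k+\varphi_k\tau^*_{k-1}\qquad\qquad(k\ge0).
\]
For $F=\sum_jF_j(y)z^j\in\K[y,z]$, define a linear map $X_F$ on $\K[y]$ by
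\[
X_Ff=\sum_jF_j(y)\,X(y^jf).
\]
\end{definition}

\noindent
The map $X$ does not raise degrees. For $\xi\in\K$, the polynomials $X_Ff$ and $X(F(\xi,y)f)$ take the same value at $y=\xi$.

\begin{lemma}\label{lem:X}
Let $p$ be $N$-regular. For $n<N$, $f\in\K[y]$ and $F\in\K[y,z]$,
\begin{align}
(Xf)(\theta^*_n)&=\sum_mc_{nm}f(\theta^*_m),\label{eq:X}\\
(X_Ff)(\theta^*_n)&=\sum_mc_{nm}F(\theta^*_n,\theta^*_m)f(\theta^*_m).\label{eq:XF}
\end{align}
In particular, if $X_F=0$ then $F(\theta^*_n,\theta^*_m)=0$ whenever $c_{nm}\ne0$.
\end{lemma}
\begin{proof}
It suffices to check (\ref{eq:X}) for $f=\tau^*_k$. If $k>n+1$ then both sides vanish. If $k\le n+1$, compare the coefficients of $\tau_k/(\varphi_1\cdots\varphi_k)$ in (\ref{eq:c}). By (\ref{eq:lbub}) the left side contributes $\theta_k\tau^*_k(\theta^*_n)+\varphi_k\tau^*_{k-1}(\theta^*_n)$. The right side contributes $\sum_mc_{nm}\tau^*_k(\theta^*_m)$. This proves (\ref{eq:X}), and (\ref{eq:XF}) follows. For the last assertion, take $f$ to vanish at all but one of $\theta^*_0,\ldots,\theta^*_{n+1}$.
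\end{proof}

\section{The standard arrays}

A polynomial $\sum_j\chi_jt^j$ is said to {\it annihilate} a sequence $s_0,s_1,\ldots$ if $\sum_j\chi_js_{k+j}=0$ for all $k\ge0$. When a scalar $\theta^*_{-1}$ has been specified, we write
\[
\vartheta_k=\varphi_k-\theta^*_{k-1}\theta_k\qquad\qquad(k\ge0).
\]

\begin{definition}\rm
An array is {\it conic} if there are scalars $\beta,\gamma,\theta^*_{-1}$ such that
\begin{enumerate}
\item $\theta^*_{k-1}-\beta\theta^*_k+\theta^*_{k+1}=\gamma$ for $k\ge0$;
\item $\chi=(t-1)(t^2-\beta t+1)$ annihilates the sequences $\theta_k$ and $\vartheta_k$.
\end{enumerate}
\end{definition}

\begin{definition}\rm
An array is {\it affine of order $d$} if there are a map $g(y)=qy+h$ with $q\ne0$ and a scalar $\theta^*_{-1}$ such that
\begin{enumerate}
\item $\theta^*_k=g(\theta^*_{k-1})$ for $k\ge0$;
\item $\chi=\prod_{j=-d}^{1}(t-q^j)$ annihilates the sequences $\theta_k$ and $\vartheta_k$.
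\end{enumerate}
\end{definition}

\noindent
We call an array {\it standard} if it is conic or affine of order $d$, and we put $r=\deg\chi$. Thus $r=3$ or $r=d+2$ respectively. Once the $\theta^*_k$ and $\chi$ are fixed, the scalars $\theta_0,\ldots,\theta_{r-1}$ and $\varphi_1,\ldots,\varphi_{r-1}$ can be chosen freely, and they determine the array. An affine array of order $1$ is conic, with $\beta=q+q^{-1}$.

\begin{example}\label{ex:1}\rm
Let $q\ne0$ and $r_0r_1r_2=ss^*$. Put
\begin{align*}
\theta_k&=q^{-k}+sq^{k+1},\qquad\qquad\theta^*_k=q^{-k}+s^*q^{k+1},\\
\varphi_k&=q^{1-2k}(1-q^k)(1-r_0q^k)(1-r_1q^k)(1-r_2q^k).
\end{align*}
In $\vartheta_k$ the terms in $q^{2k}$ and $q^{-2k}$ cancel, so the array is conic. This is the $q$-Racah array of \cite[Example 10.3]{T05}, without the truncation condition.
\end{example}

\begin{example}\label{ex:2}\rm
Let $\K=\mathbb C$ and let $P$ be a monic polynomial of degree $d+1$. Take $b_1,\ldots,b_{d+1}\notin\{0,-1,-2,\ldots\}$ and put
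\[
\theta^*_k=k,\qquad\quad\theta_k=P(k),\qquad\quad\varphi_k=k\prod_{i=1}^{d+1}(k+b_i-1).
\]
Then $\vartheta_k$ is a polynomial in $k$ of degree at most $d+1$, so the array is affine of order $d$. Writing $P(t)-x=\prod_{i=1}^{d+1}(t+\xi_i)$, we have
\[
u_n={}_{d+2}F_{d+1}(-n,\xi_1,\ldots,\xi_{d+1};\,b_1,\ldots,b_{d+1};\,1).
\]
\end{example}

\begin{definition}\rm
A {\it conic polynomial} and an {\it affine polynomial} are polynomials of the form
\begin{align}
F&=(z-y)G,\qquad G=y^2-\beta yz+z^2-\gamma(y+z)-\rho,\label{eq:Fc}\\
F&=\prod_{j=-d}^{1}\bigl(z-g^j(y)\bigr),\qquad g(y)=qy+h,\quad q\ne0,\label{eq:Fa}
\end{align}
respectively. Here $g^j$ is the $j$th iterate of $g$. To a conic array we attach (\ref{eq:Fc}), with $\rho$ chosen so that $G(\theta^*_0,\theta^*_1)=0$. To an affine array of order $d$ we attach (\ref{eq:Fa}).
\end{definition}

\begin{lemma}\label{lem:roots}
The polynomial $F$ attached to a standard array satisfies
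\[
F(\theta^*_n,z)=\prod_{j=0}^{r-1}(z-\theta^*_{n+1-j})\qquad\qquad(n\ge r-2).
\]
\end{lemma}
\begin{proof}
The affine case is immediate. In the conic case, $G$ is symmetric and the roots of $G(\theta^*_n,z)$ have sum $\beta\theta^*_n+\gamma$. So if $\theta^*_{n-1}$ is one root, then $\theta^*_{n+1}$ is the other. Now use induction on $n\ge1$.
\end{proof}

\section{The width of a standard array}

Suppose $\theta^*_n\ne\theta^*_{-1}$, and interpret $\tau^*_{-1}(\theta^*_n)$ as $(\theta^*_n-\theta^*_{-1})^{-1}$. Then
\begin{equation}\label{eq:key}
(X\tau^*_k)(\theta^*_n)=\tau^*_{k-1}(\theta^*_n)\,(\theta^*_n\theta_k+\vartheta_k)\qquad\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lem:aff}
Let $p$ be affine of order $d$, with the $\theta^*_k$ $(k\geq0)$ distinct. Put $\varepsilon_k=k$ if $q=1$, and $\varepsilon_k=q^{-k}$ otherwise.
\begin{enumerate}
\item Either $q=1$ and $\K$ has characteristic $0$, or $q$ is not a root of unity. The sequences annihilated by $\chi$ are those of the form $q^kR(\varepsilon_k)$, where $R$ is a polynomial of degree at most $d+1$.
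\item Using (i), write $\theta_k=q^kP(\varepsilon_k)$ and $\vartheta_k=q^kQ(\varepsilon_k)$. For each $n\ge d$ there are scalars $C_0,\ldots,C_{d+1}$ such that
\begin{equation}\label{eq:C}
(Xf)(\theta^*_n)=\sum_{j=0}^{r-1}C_jf(\theta^*_{n+1-j})\qquad\qquad(f\in\K[y]).
\end{equation}
Moreover $C_{d+1}\ne0$ if and only if $\theta^*_nP+Q$ has degree $d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the remaining cases $g$ has finite order, which is impossible. The second assertion is the usual description of the solutions to a linear recurrence.

(ii) Put $[m]=m$ if $q=1$, and $[m]=(q^m-1)/(q-1)$ otherwise. Then $[m]\ne0$ for $m\ne0$. Write $[m]_k=[m][m-1]\cdots[m-k+1]$ and $\delta=\theta^*_1-\theta^*_0$. We have $\theta^*_m-\theta^*_i=\delta q^i[m-i]$, so for $k\ge0$,
\[
\tau^*_k(\theta^*_m)=\delta^kq^{k(k-1)/2}[m]_k,\qquad
\tau^*_{k-1}(\theta^*_n)=\delta^{k-1}q^{(k-1)(k-2)/2}\,\frac{[n+1]_k}{[n+1]}.
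\]
Also $[n+1]_j[n+1-j]_k=[n+1]_k[n+1-k]_j$. Hence for $0\le j\le d+1$ and $k\ge0$,
\begin{equation}\label{eq:ratio}
\tau^*_k(\theta^*_{n+1-j})=\tau^*_{k-1}(\theta^*_n)\;\frac{\delta\,[n+1]}{q\,[n+1]_j}\;q^k\,[n+1-k]_j .
\end{equation}
The fraction is nonzero and independent of $k$. The factor $[n+1-k]_j$ is a polynomial in $\varepsilon_k$ of degree exactly $j$. Expand $\theta^*_nP+Q$ in these $d+2$ polynomials, and use (\ref{eq:key}) and (\ref{eq:ratio}). This gives (\ref{eq:C}) for every $f=\tau^*_k$, together with the assertion about $C_{d+1}$.
\end{proof}

\noindent
The next result does not assume regularity.

\begin{proposition}\label{prop:std}
Let $F$ be the polynomial attached to a standard array. Then $X_F=0$.
\end{proposition}
\begin{proof}
Regard $\theta_0,\ldots,\theta_{r-1}$ and $\varphi_1,\ldots,\varphi_{r-1}$ as free parameters. Include also $\beta,\gamma,\theta^*_0,\theta^*_1$ in the conic case, and $q,h,\theta^*_0$ in the affine case. Each coefficient of each $X_Fy^k$ is a polynomial with integer coefficients in the parameters and, in the affine case, $q^{-1}$. So we may assume that $\K=\mathbb C$ and that the parameters are algebraically independent over $\mathbb Q$. Then the $\theta^*_k$ $(k\geq-1)$ are distinct.

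It suffices to obtain a formula (\ref{eq:C}) for every $n\ge r-2$. Indeed, Lemma \ref{lem:roots} then shows that $X_Ff$ vanishes at infinitely many points. The affine case is covered by Lemma \ref{lem:aff}.

In the conic case write $\beta=q+q^{-1}$ and $\theta^*_k=a+bq^k+cq^{-k}$. The numbers $a,b,c,q$ are algebraically independent, so each $B_s=b-cq^{-s}$ is nonzero. We have $\theta^*_m-\theta^*_i=(q^m-q^i)B_{m+i}$, and therefore
\[
\tau^*_k(\theta^*_m)=B_mB_{m+1}\cdots B_{m+k-1}\prod_{i=0}^{k-1}(q^m-q^i).
\]
Apply (\ref{eq:ratio}) to the last product. For $j=0,1,2$ and $k\geq0$ we get $\tau^*_k(\theta^*_{n+1-j})=\tau^*_{k-1}(\theta^*_n)\,\kappa_js^{(j)}_k$, where $\kappa_j\ne0$ is independent of $k$ and
\[
s^{(0)}_k=q^kB_{n+k-1}B_{n+k},\qquad s^{(1)}_k=q^k[n+1-k]B_{n+k-1},\qquad s^{(2)}_k=q^k[n+1-k]_2 .
\]
These three sequences are combinations of $q^k,1,q^{-k}$. Their values at $k=n+1,n,n-1$ form an invertible triangular matrix. So they are a basis for the sequences annihilated by $\chi$. Expanding $\theta^*_n\theta_k+\vartheta_k$ in this basis and using (\ref{eq:key}), we obtain (\ref{eq:C}).
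\end{proof}

\begin{corollary}\label{cor:suff}
An $N$-regular standard array has width at most $r-2$ below $N$.
\end{corollary}
\begin{proof}
Let $n<N$ and $0\le m<n-r+2$. Then $F(\theta^*_n,\theta^*_m)\ne0$ by Lemma \ref{lem:roots}. So $c_{nm}=0$ by Proposition \ref{prop:std} and Lemma \ref{lem:X}.
\end{proof}

\section{How to recognize a standard array}

\begin{proposition}\label{prop:rec}
Let $p$ be $N$-regular and let $F$ be a conic or affine polynomial. Assume that $F(\theta^*_n,\theta^*_m)=0$ whenever $n<N$ and $c_{nm}\ne0$. In the affine case, assume also that $\theta^*_{k+1}=g(\theta^*_k)$ for $d$ consecutive values of $k$ with $0\le k<N$. Then $p$ agrees to order $N$ with a standard array.
\end{proposition}
\begin{proof}
We first determine the $\theta^*_n$. Since $c_{n,n+1}\ne0$, we have $F(\theta^*_n,\theta^*_{n+1})=0$ for $n<N$.

In the conic case this gives $G(\theta^*_n,\theta^*_{n+1})=0$. So for $1\le n<N$, the scalars $\theta^*_{n-1},\theta^*_{n+1}$ are distinct roots of $G(\theta^*_n,z)$. Hence their sum is $\beta\theta^*_n+\gamma$.

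In the affine case, extend the given values of $k$ to a maximal interval $s\le k<t$ on which $\theta^*_{k+1}=g(\theta^*_k)$. Here $t\le N$ and $t-s\ge d$. If $t<N$, then $\theta^*_{t+1}=g^{-j}(\theta^*_t)=\theta^*_{t-j}$ for some $0\le j\le d$. If $s>0$, then $\theta^*_s=g^{-j}(\theta^*_{s-1})$ for some $0\le j\le d$, so $\theta^*_{s-1}=\theta^*_{s+j}$. Both conclusions contradict regularity. Therefore $s=0$ and $t=N$.

In either case there is a standard array $\tilde p$ with attached polynomial $F$, such that $\tilde\theta^*_k=\theta^*_k$ for $k\le N$, and $\tilde\theta_k=\theta_k$, $\tilde\varphi_k=\varphi_k$ for $k<r$. Let $\tilde X$ be its map. For $n<N$ consider the functionals
\[
f\mapsto(Xf)(\theta^*_n),\qquad\qquad f\mapsto(\tilde Xf)(\theta^*_n).
\]
They agree on polynomials of degree less than $r$, since $r-2\le N$. Both vanish on the multiples of $F(\theta^*_n,y)$, the first by (\ref{eq:X}) and the second by Proposition \ref{prop:std}. As $F(\theta^*_n,y)$ is monic of degree $r$, the functionals are equal. Taking $f=\tau^*_k$ and $n=k-1$, we get $\tilde\varphi_k=\varphi_k$ for $1\le k\le N$. Taking $f=\tau^*_k$ and $n=k$, we then get $\tilde\theta_k=\theta_k$ for $k<N$.
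\end{proof}

\section{A lemma about directed graphs}

By the {\it two-way path} we mean the directed graph on $\Z$ whose arcs are $i\to i\pm1$.

\begin{lemma}\label{lem:graph}
Let $D$ be a directed graph on $\Z$ in which every vertex has the same finite out-degree $e\ge2$. Assume that $i\to i+1$ is an arc for every $i$, and that every other arc $i\to j$ has $j<i$. Then either $D$ is the two-way path, or every automorphism of $D$ is a translation.
\end{lemma}
\begin{proof}
Let $\sigma$ be an automorphism, and let $S_i$ be the image of $(-\infty,i]$ under $\sigma$. Then $S_i$ and its complement are infinite, and exactly one arc leaves $S_i$. We show that $S_i$ is a half-line.

Suppose $S_i$ has a least element $m$. The $e-1$ descending arcs from $m$ all leave $S_i$. So $e=2$, and no arc $j\to j+1$ leaves $S_i$. Hence $S_i=[m,\infty)$.

Suppose $S_i$ has no least element. For $t\notin S_i$, let $m$ be the largest element of $S_i$ below $t$. The arc $m\to m+1$ leaves $S_i$, so $m$ does not depend on $t$. Thus every $t\notin S_i$ exceeds $m$, and $S_i$ has no element between $m$ and $t$. Since there are infinitely many such $t$, we get $S_i=(-\infty,m]$.

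The set $S_{i+1}$ is obtained from $S_i$ by adding one point, so all these half-lines point the same way. If they are bounded above, then $\sigma$ is a translation. Otherwise $e=2$ and $\sigma(i+1)=\sigma(i)-1$ for all $i$. Then every $j\to j-1$ is an arc, and $D$ is the two-way path.
\end{proof}

\section{The eigenvalues of an array of bounded width}

Throughout this section $p$ is a regular array of width at most $d$. Our aim is to produce a polynomial $F$ as in Proposition \ref{prop:rec}.

\medskip\noindent
Fix a nonprincipal ultrafilter on the nonnegative integers. Let $\Omega$ be an algebraic closure of the corresponding ultrapower of $\K$. For $i,j\in\Z$, let $\Lambda_i$ and $C_{ij}$ be the elements of $\Omega$ represented by the sequences
\[
n\mapsto\theta^*_{n+i},\qquad\qquad n\mapsto c_{n+i,n+j}.
\]
Undefined terms are taken to be $0$. The $\Lambda_i$ are distinct. Each is transcendental over $\K$, because a nonzero polynomial vanishes at only finitely many $\theta^*_n$. The set $J_i=\{j:C_{ij}\ne0\}$ contains $i+1$ and is contained in $[i-d,i+1]$. By (\ref{eq:X}),
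\begin{equation}\label{eq:gen}
(Xf)(\Lambda_i)=\sum_{j\in J_i}C_{ij}f(\Lambda_j)\qquad\qquad(f\in\K[y]).
\end{equation}

\noindent
Call a polynomial in $\K[y,z]$ {\it balanced} if it is monic in $z$ and its total degree equals its degree in $z$. By Gauss's lemma and the additivity of degrees, any monic factor in $\K(y)[z]$ of a balanced polynomial is balanced.

\begin{lemma}\label{lem:H}
There is a balanced polynomial $H$ such that
\[
H(\Lambda_i,z)=\prod_{j\in J_i}(z-\Lambda_j)\qquad\qquad(i\in\Z).
\]
\end{lemma}
\begin{proof}
Put $f_k=Xy^k$, so that $\deg f_k\le k$. By (\ref{eq:gen}), $f_k(\Lambda_i)=\sum_{j\in J_i}C_{ij}\Lambda_j^k$. So a polynomial over $\Omega$ annihilates the sequence $k\mapsto f_k(\Lambda_i)$ if and only if it vanishes at $\Lambda_j$ for all $j\in J_i$. Hence $\prod_{j\in J_i}(z-\Lambda_j)$ is the unique monic annihilating polynomial of least degree. Its coefficients are the unique solution of a linear system over $\K(\Lambda_i)$, so they lie in that field. Under the isomorphism $\K(\Lambda_i)\cong\K(y)$, it becomes the monic polynomial $H\in\K(y)[z]$ of least degree that annihilates $k\mapsto f_k$. This $H$ does not depend on $i$.

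We show that $H$ is balanced. Let $v$ be a discrete valuation of $\K(\Lambda_0)$ that is trivial on $\K$. Extend it to the finite extension generated by the $\Lambda_j$ with $j\in J_0$. Put $\mu=\min\{0,v(\Lambda_0)\}$, so that $v(f_k(\Lambda_0))\ge k\mu$. Fix $j\in J_0$, and write $\prod_{l\in J_0\setminus\{j\}}(z-\Lambda_l)=\sum_sh_sz^s$. Then
\[
\sum_sh_sf_{k+s}(\Lambda_0)=\kappa\,\Lambda_j^k\qquad\qquad(k\ge0),
\]
where $\kappa\ne0$ does not depend on $k$. Letting $k\to\infty$ gives $v(\Lambda_j)\ge\mu$. Therefore the $s$th elementary symmetric function of the $\Lambda_j$ $(j\in J_0)$ has valuation at least $s\mu$. As this holds for every $v$, that function is a polynomial in $\Lambda_0$ of degree at most $s$.
\end{proof}

\noindent
We have $i\in J_i$ if and only if $H(y,y)=0$, and this condition does not involve $i$. Put $G=H/(z-y)$ if it holds, and $G=H$ otherwise. Let $D$ be the directed graph on $\Z$ with an arc $i\to j$ for each $j\in J_i\setminus\{i\}$. Then $G$ is balanced and
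\begin{equation}\label{eq:G}
G(\Lambda_i,z)=\prod_{i\to j}(z-\Lambda_j)\qquad\qquad(i\in\Z).
\end{equation}
In particular every vertex of $D$ has out-degree $e=\deg G$.

\begin{lemma}\label{lem:two}
At least one of the following holds.
\begin{enumerate}
\item $G$ has the form given in {\rm(\ref{eq:Fc})}.
\item There is a map $g(y)=qy+h$ over $\K$, with $q\ne0$, such that $\Lambda_{i+1}=g(\Lambda_i)$ for all $i\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e=1$ then $G=z-qy-h$. Here $q\ne0$ because $\Lambda_1\notin\K$, so (ii) holds.

Next suppose that $D$ is the two-way path. Write
\[
G=z^2-(\beta y+\gamma)z+\alpha y^2+\gamma'y-\rho .
\]
The polynomial
\[
G(y,z)-G(z,y)=(y-z)\bigl((\alpha-1)(y+z)+\gamma+\gamma'\bigr)
\]
vanishes at $(\Lambda_0,\Lambda_1)$ and at $(\Lambda_0,\Lambda_{-1})$. As $\Lambda_{-1},\Lambda_0,\Lambda_1$ are distinct, $\alpha=1$ and $\gamma'=-\gamma$. So (i) holds.

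Finally suppose that $e\ge2$ and that $D$ is not the two-way path. Every vertex has a descending arc. So from any vertex one can descend arbitrarily far and then climb by unit steps. Thus every vertex can be reached from every other. By (\ref{eq:G}), all the $\Lambda_i$ lie in the algebraic closure $\Omega_0$ of $\K(\Lambda_0)$ in $\Omega$.

Let $\sigma$ be a $\K$-automorphism of $\Omega_0$ that sends $\Lambda_0$ to some $\Lambda_i$. Whenever $\sigma\Lambda_a=\Lambda_b$, the map $\sigma$ carries the roots of $G(\Lambda_a,z)$ bijectively onto those of $G(\Lambda_b,z)$. Since every vertex can be reached from $0$ and from $i$, it follows that $\sigma$ permutes the $\Lambda_j$ and induces an automorphism of $D$. By Lemma \ref{lem:graph} this automorphism is a translation. Hence
\begin{equation}\label{eq:sigma}
\sigma\Lambda_1=\Lambda_{i+1}.
\end{equation}

Taking $i=0$, we see that every automorphism of $\Omega_0$ over $\K(\Lambda_0)$ fixes $\Lambda_1$. Also $\Lambda_1$ is separable over $\K(\Lambda_0)$, because $G(\Lambda_0,z)$ has distinct roots. Therefore $\Lambda_1=g(\Lambda_0)$ for some $g\in\K(y)$. The factor $z-g(y)$ of $G$ is balanced, so $g(y)=qy+h$. Again $q\ne0$.

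Now let $i$ be arbitrary. The field $\Omega_0$ is an algebraic closure of both $\K(\Lambda_0)$ and $\K(\Lambda_i)$. So some $\K$-automorphism $\sigma$ of $\Omega_0$ sends $\Lambda_0$ to $\Lambda_i$. Applying it to $\Lambda_1=g(\Lambda_0)$ and using (\ref{eq:sigma}), we get (ii).
\end{proof}

\begin{proposition}\label{prop:F}
There is a conic or affine polynomial $F$ such that $X_F=0$. In the affine case, $\theta^*_{k+1}=g(\theta^*_k)$ for $d$ consecutive values of $k$.
\end{proposition}
\begin{proof}
Define $F$ by (\ref{eq:Fc}) in case (i) of Lemma \ref{lem:two}, and by (\ref{eq:Fa}) in case (ii). In both cases $F(\Lambda_0,\Lambda_j)=0$ for all $j\in J_0$. By (\ref{eq:gen}),
\[
(X_Ff)(\Lambda_0)=\sum_{j\in J_0}C_{0j}F(\Lambda_0,\Lambda_j)f(\Lambda_j)=0\qquad\qquad(f\in\K[y]).
\]
Since $\Lambda_0$ is transcendental, $X_F=0$. In case (ii), the $d$ equations $\theta^*_{n+i+1}=g(\theta^*_{n+i})$ $(0\le i<d)$ hold simultaneously for all $n$ in some member of the ultrafilter.
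\end{proof}

\section{A classification of the arrays of bounded width}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $p$ be a regular array over any field. The following are equivalent.
\begin{enumerate}
\item $p$ has width at most $d$.
\item $p$ is conic, or affine of order $d$.
\end{enumerate}
If $p$ is conic then it has width at most $1$.
\end{theorem}
\begin{proof}
For (i) $\Rightarrow$ (ii), combine Proposition \ref{prop:F}, Lemma \ref{lem:X}, and Proposition \ref{prop:rec} with $N=\infty$. The remaining assertions are Corollary \ref{cor:suff}.
\end{proof}

\begin{theorem}\label{thm:finite}
For each $d\ge1$ there is an integer $N_0$ with the following property. Let $N\ge N_0$ be finite, and let $p$ be an $N$-regular array over any field. Then the following are equivalent.
\begin{enumerate}
\item $p$ has width at most $d$ below $N$.
\item $p$ agrees to order $N$ with an array that is conic, or affine of order $d$.
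\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:suff}, (ii) implies (i) for every $N$. Suppose that no $N_0$ exists. Then there are $N_\nu$-regular arrays $p_\nu$ over fields $\K_\nu$, with $N_\nu\to\infty$, which satisfy (i) but not (ii).

Let $p$ be their termwise ultraproduct with respect to a nonprincipal ultrafilter. It is a regular array over the ultraproduct of the $\K_\nu$. For fixed $n$, equation (\ref{eq:c}) involves finitely many scalars, so it passes to the ultraproduct. Thus $p$ has width at most $d$, and it is standard by Theorem \ref{thm:main}. Let $F$ be the attached polynomial. By Proposition \ref{prop:std},
\begin{equation}\label{eq:few}
X_Fy^k=0\qquad\qquad(0\le k\le d+1).
\end{equation}
In the affine case we also have $q\ne0$ and $\theta^*_{k+1}=g(\theta^*_k)$ for $0\le k<d$. These are finitely many polynomial conditions on the array and on the parameters of $F$. So they hold for some $p_\nu$ with $N_\nu\ge d$, and for some conic or affine polynomial $F$ over $\K_\nu$.

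We now work with this $p_\nu$. For $n<N_\nu$, lines (\ref{eq:XF}) and (\ref{eq:few}) give
\[
\sum_mc_{nm}F(\theta^*_n,\theta^*_m)\,(\theta^*_m)^k=0\qquad\qquad(0\le k\le d+1).
\]
At most $d+2$ of the $c_{nm}$ are nonzero. By the Vandermonde determinant, $c_{nm}F(\theta^*_n,\theta^*_m)=0$ for all $m$. Now Proposition \ref{prop:rec} shows that $p_\nu$ satisfies (ii), a contradiction.
\end{proof}

\begin{note}\rm
On $\K[x]/(\tau_{N+1})$ the maps $A,A^*$ become square matrices in $LB$-$UB$ form. Theorem \ref{thm:finite}(i) asks that $A$ be banded on the eigenbasis $u_0,\ldots,u_N$, with no condition on $Au_N$. For $d=1$ this includes Leonard pairs and circular Hessenberg pairs. For those two classes see \cite{T05} and \cite{NT}.
\end{note}

\section{Orthogonal and $d$-orthogonal polynomials}

\begin{note}\rm
Nothing is lost in this section by assuming $\varphi_k\ne0$. Suppose that the $\theta^*_n$ are distinct and that $\varphi_k=0$ for some $k\ge1$. Then $\tau_k$ divides every eigenpolynomial of $A^*$ of degree at least $k$. If the eigenpolynomials were $d$-orthogonal, the recurrence at $n=k+d-1$ would show that $\tau_k$ divides the eigenpolynomial of degree $k-1$. This is impossible.
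\end{note}

\begin{corollary}[the Vinet--Zhedanov conjecture]\label{cor:vz}
Let $p$ be a regular array whose polynomials $u_n$ are orthogonal. Then $p$ is conic. In particular, if $\K=\mathbb C$ then $\theta^*_n$ has one of the forms {\rm(\ref{eq:classical})}.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $d=1$, and recall that affine arrays of order $1$ are conic. The three forms correspond to $\beta\ne\pm2$, $\beta=2$ and $\beta=-2$.
\end{proof}

\noindent
For these eigenvalues the polynomials are identified in \cite[Section 3]{VZ16}. Example \ref{ex:1} is the generic case.

\medskip\noindent
We turn to $d\ge2$. For $a\ne0$, replacing $\theta^*_k$ by $a\theta^*_k+b$ and $\varphi_k$ by $a\varphi_k$ leaves the $u_n$ unchanged. We call this {\it normalizing} the $\theta^*_k$.

\begin{theorem}\label{thm:dops}
Let $d\ge2$ and let $p$ be regular. The $u_n$ are $d$-orthogonal if and only if, after normalizing the $\theta^*_k$, there are polynomials $P,Q$ of degree at most $d+1$ such that $\theta^*_nP+Q$ has degree $d+1$ for all $n\ge d$, and one of the following holds for all $k\geq0$.
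\begin{enumerate}
\item $\K$ has characteristic $0$, and
\[
\theta^*_k=k,\qquad\theta_k=P(k),\qquad\varphi_k=(k-1)P(k)+Q(k).
\]
\item There is a nonzero $q\in\K$, not a root of unity, such that
\[
\theta^*_k=q^k,\qquad\theta_k=q^kP(q^{-k}),\qquad\varphi_k=q^{2k-1}P(q^{-k})+q^kQ(q^{-k}).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
If the $u_n$ are $d$-orthogonal then $p$ does not have width at most $1$. So $p$ is affine of order $d$ by Theorem \ref{thm:main}. We may normalize so that $\theta^*_k=k$ or $\theta^*_k=q^k$, and the normalized array is affine of order $d$ for the same reason. By Lemma \ref{lem:aff}(i), the regular affine arrays of order $d$ with these eigenvalues are exactly the regular arrays displayed. For such an array, comparing (\ref{eq:X}) with (\ref{eq:C}) gives $c_{n,n-d}=C_{d+1}$. Now both directions follow from Lemma \ref{lem:aff}(ii).
\end{proof}

\begin{example}\rm
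In Example \ref{ex:2}, the sum $\sum_i\xi_i$ does not depend on $x$. The coefficient of $t^{d+1}$ in $nP+Q$ is $n-d+\sum_ib_i-\sum_i\xi_i$. So the polynomials are $d$-orthogonal exactly when $\sum_ib_i-\sum_i\xi_i\notin\{0,-1,-2,\ldots\}$. The choice $P=0$ in Theorem \ref{thm:dops}(i) gives the ${}_1F_d$ polynomials of Laguerre type; compare \cite{BD}.
\end{example}

\section{Polynomials with duality}

\begin{definition}\rm
Let $v_n\in\K[x]$ and $v^*_n\in\K[y]$ have degree $n$ for all $n\ge0$, with $v_0=v^*_0=1$. These sequences are {\it dual} if there are distinct scalars $\theta_0,\theta_1,\ldots$ and distinct scalars $\theta^*_0,\theta^*_1,\ldots$ such that
\[
v_n(\theta_m)=v^*_m(\theta^*_n)\qquad\qquad(m,n\ge0).
\]
\end{definition}

\noindent
Leonard's theorem treats the case in which both sequences are orthogonal. For an array $p$, let $p^*$ be the array obtained by exchanging $\theta_k$ and $\theta^*_k$. The next lemma is an infinite version of the split form of a thin Hessenberg pair; compare \cite{God}.

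\begin{lemma}\label{lem:dual}
For dual sequences as above, there are scalars $\varphi_k$ such that $p$ and $p^*$ are regular, with polynomials $v_n$ and $v^*_n$ respectively.
\end{lemma}
\begin{proof}
The coefficient of $\tau_k$ in $v_n$ is the divided difference of $v_n$ at $\theta_0,\ldots,\theta_k$. By duality it equals $w_k(\theta^*_n)$, where $w_k$ is a fixed combination of $v^*_0,\ldots,v^*_k$ having degree $k$. It vanishes for $n<k$, so $w_k=\kappa_k\tau^*_k$ with $\kappa_k\ne0$ and $\kappa_0=1$. Put $\varphi_k=\kappa_{k-1}/\kappa_k$ for $k\ge1$. Then $v_n=u_n$. Hence $v^*_m(\theta^*_n)=\sum_k\kappa_k\tau_k(\theta_m)\tau^*_k(\theta^*_n)$ for all $n$, and this identifies $v^*_m$.
\end{proof}

\begin{lemma}\label{lem:sym}
If $p$ is conic then so is $p^*$.
\end{lemma}
\begin{proof}
We can choose $\theta_{-1}$ and $\gamma'$ so that $\theta_{k-1}-\beta\theta_k+\theta_{k+1}=\gamma'$ for $k\ge0$. Put $w_k=\theta^*_k\theta_{k-1}-\theta^*_{k-1}\theta_k$. Then $w_{k+1}-w_k=\gamma\theta_k-\gamma'\theta^*_k$, and this sequence is annihilated by $t^2-\beta t+1$. So $\chi$ annihilates $w_k$, and therefore also $\varphi_k-\theta_{k-1}\theta^*_k=\vartheta_k-w_k$. Finally, $\chi$ annihilates $\theta^*_k$.
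\end{proof}

\begin{theorem}\label{thm:leonard}
Let $v_n$ and $v^*_n$ be dual, and assume that the $v_n$ are $d$-orthogonal with $d\ge2$. Then the $v_n$ form one of the sequences in Theorem \ref{thm:dops}. Assume further that the $v^*_n$ satisfy a recurrence of bounded length, in the sense that $p^*$ has finite width. Then after affine changes of $x$ and $y$, we have $v^*_n=v_n$ for all $n$, and one of the following holds.
\begin{enumerate}
\item $\theta_k=\theta^*_k=k$, and $\varphi_k$ is a polynomial in $k$ of degree $d+1$.
\item $\theta_k=\theta^*_k=q^k$, and $\varphi_k=q^{2k-1}+q^kQ(q^{-k})$ with $\deg Q=d+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:dual} and Theorem \ref{thm:dops}. Now suppose that $p^*$ has finite width. Since $p$ is not conic, neither is $p^*$, by Lemma \ref{lem:sym}. So both are affine by Theorem \ref{thm:main}; let $q$ and $q'$ be their multipliers. After affine changes of the variables, $\theta^*_k$ is $k$ or $q^k$, and $\theta_k$ is $k$ or $(q')^k$.

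If $q=1$ then $\theta_k$ is a polynomial in $k$, so $q'=1$. The converse holds by symmetry. If $q\ne1$, then $q'=q^j$ and $q=(q')^i$ for some integers $i,j$, by Lemma \ref{lem:aff}(i). As $q$ is not a root of unity, $q'=q$ or $q'=q^{-1}$.

Suppose $q'=q^{-1}\neq1$. Then $\theta^*_{k-1}\theta_k$ and $\theta_{k-1}\theta^*_k$ are constant. Applying Lemma \ref{lem:aff}(i) to $p$, we see that $\varphi_k$ is a combination of the $q^{jk}$ with $j\le1$. Applying it to $p^*$, we see that $\varphi_k$ is a combination of those with $j\ge-1$. So $p$ is affine of order $1$, contradicting $d\ge2$.

Hence $q'=q$. Now $p^*=p$, so $v^*_n=v_n$. The formulas for $\varphi_k$ come from Theorem \ref{thm:dops}, with $P(t)=t$ in case (i) and $P=1$ in case (ii).
\end{proof}

\noindent
Over $\mathbb C$, case (i) consists of polynomials ${}_2F_d(-n,-x;\,b_1,\ldots,b_d;\,z)$. These are $d$-orthogonal analogues of the Meixner polynomials.

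\section{Directions for further research}

\begin{problem}\rm
Find the least $N_0$ in Theorem \ref{thm:finite}, and describe the nonstandard solutions with $N<N_0$.
\end{problem}

\begin{problem}\rm
Classify the regular arrays for which the number of nonzero terms in (\ref{eq:c}) is bounded. This is weaker than bounded width. For instance, changing $\theta_0$ alters only the coefficients $c_{n0}$.
\end{problem}

\begin{problem}\rm
Extend Theorem \ref{thm:main} to maps $A^*$ that have several nonzero diagonals above the main diagonal in the basis $\tau_k$.
\end{problem}

\end{document}
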